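# Soft Pomeron from the scale and axial anomalies of QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharzeev and Levin proposed that the soft Pomeron is a gluon ladder whose rungs are enhanced by the scale anomaly. Keeping their non-perturbative prescription, we compute the rung from the complete gauge-invariant vertex and analyse the ladder with no angular average and no momentum cutoff. The scale anomaly alone gives a fixed cut instead of a pole, at $2\pi^2/3$ times their value of $\alpha_P(0)-1$. The axial anomaly contributes at the same order. We prove that it produces an isolated, moving Regge pole whenever one inequality between two vacuum correlators holds, as it does for the standard vacuum parameters. We bound the intercept on both sides through the topological susceptibility and the vacuum energy density, and find the behaviour of the trajectory at small and large $|t|$.

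## I. Main idea

Soft cross sections are described by a Regge pole with intercept $1+\Delta_P$ slightly above one [1], whereas the BFKL equation gives a cut [2]. Kharzeev and Levin [3,4] sought the pole in a ladder that emits colourless scalar pairs of gluons. The scale anomaly promotes such a rung from order $\alpha_s^2$ to order $\alpha_s^0$, and they obtained

$$
\Delta_{KL}=\frac{18\pi^2}{b^2}\int\frac{dM^2}{M^6}\left(\rho_\theta^{\rm phys}-\rho_\theta^{\rm pt}\right)\simeq\frac1{48}\ln\frac{M_0^2}{4m_\pi^2}. \tag{1}
$$

Here $b=9$, $\rho_\theta$ is the spectral density of the trace $\theta^\mu_\mu$, and $M_0^2=4\text{–}6\ {\rm GeV}^2$. The derivation keeps only the four-gluon coupling, which is not gauge invariant by itself. It also replaces the azimuthal factor of each rung by its mean, so it does not determine the type of the singularity.

Later work used other rungs. The instanton ladder [5] has a separable kernel and hence a pole, but its intercept depends strongly on a cutoff at the sphaleron energy. Its relation to the vacuum energy was left open in Ref. [4]. The dilaton ladder [6] needs an ultraviolet cutoff, and Ref. [7] assumes a separable soft kernel. Shuryak and Zahed [8] used both anomalies to produce a single scalar or $\eta'$ in double-Pomeron exchange. A different role for the chiral anomaly, in multi-reggeon vertices, was proposed by White [9].

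We address three questions: (i) what is the gauge-invariant rung; (ii) does the ladder have a pole; and (iii) how do the vacuum parameters fix its position? Our main idea is that *the scale anomaly makes the exchanged gluons diffuse in transverse momentum, and the axial anomaly binds them.*

We do not derive the non-perturbative prescription of Refs. [3,4] from QCD. It is stated below as an assumption, and our theorems concern the ladder that it defines.

## II. Gauge-invariant rung for the Pomeron

*Can the spin-zero colour singlet be extracted exactly from the two-gluon production vertex?* It can, and the result is one logarithm.

A $t$-channel gluon with transverse momentum $p$ emits two gluons $k_1,k_2$ and continues with $p'=p-k$, where $k=k_1+k_2$. We write transverse vectors as complex numbers. With $x=k_1^+/k^+$ and pair mass $M$,

$$
k_1=xk+\kappa,\qquad k_2=(1-x)k-\kappa,\qquad \kappa=\sqrt{x(1-x)}\,Me^{i\varphi}.
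$$

The spinor product of the pair is $\langle12\rangle=Me^{i\varphi}$.

Only equal helicities can have spin zero. For helicities $++$ the complete vertex is, up to a constant phase [10],

$$
g^2\left[T^{c_1}T^{c_2}A(1,2)+T^{c_2}T^{c_1}A(2,1)\right],\qquad
A(1,2)=\frac{2p^*p'}{k_1\langle12\rangle}\sqrt{\frac{x}{1-x}}=\frac{2p^*p'\,x}{k_1\kappa}, \tag{2}
$$

where $T^c$ are adjoint generators. For helicities $--$ the function $A$ is complex conjugated. In the same normalization the one-gluon vertex is $\sqrt2\,gT^cp^*p'/k$. With the measure $dy\,d^2k/16\pi^3$ it gives the usual BFKL rung $\alpha_sN/(\pi^2|k|^2)$ for $N$ colours.

Projecting on the singlet $\delta^{c_1c_2}/\sqrt{N^2-1}$ gives the factor $N/\sqrt{N^2-1}$ times the sum of the two orderings. This sum has the known form

$$
A(1,2)+A(2,1)=\frac{2p^*p'}{\kappa}\left(\frac{x}{k_1}-\frac{1-x}{k_2}\right)=-\frac{2p^*p'}{k_1k_2}.
$$

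The phase space of two identical gluons is

$$
\frac{dy\,d^2k}{16\pi^3}\;\frac{dM^2}{32\pi^2}\;dx\,\frac{d\varphi}{2\pi}. \tag{3}
$$

A Lorentz-scalar operator creates a $++$ pair with amplitude proportional to $[12]^2$ [11]. The normalized spin-zero wave function is therefore $e^{-2i\varphi}$. The projection on it is a contour integral over a circle of fixed $|\kappa|$:

$$
\int\frac{d\varphi}{2\pi}\frac{e^{2i\varphi}}{k_1k_2}
=\frac1{x(1-x)M^2}\oint\frac{d\kappa}{2\pi i}\,\frac{\kappa}{(xk+\kappa)\big((1-x)k-\kappa\big)} .
$$

The pole at $\kappa=-xk$ has residue $-x$ and lies inside the circle for $x<M^2/(M^2+|k|^2)$. The other pole follows from $x\to1-x$. Hence

$$
\int_0^1dx\int\frac{d\varphi}{2\pi}\frac{e^{2i\varphi}}{k_1k_2}=-\frac{2L}{M^2},\qquad L=\ln\left(1+\frac{M^2}{|k|^2}\right). \tag{4}
$$

Integrals of this type also occur in the cuts of one-loop Higgs amplitudes [11]. From now on $k^2$ means $|k|^2$.

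The states $(|{++}\rangle\pm|{--}\rangle)/\sqrt2$ are the scalar ($S$) and the pseudoscalar ($A$). Since $p^*p'=p\cdot p'+i\,p\times p'$, their amplitudes are

$$
(a_S,\;a_A)=\frac{4\sqrt2\,g^2N}{\sqrt{N^2-1}}\,\frac{L}{M^2}\,\big(p\cdot p',\;i\,p\times p'\big). \tag{5}
$$

At momentum transfer $t=-Q^2$ the two sides of the ladder carry $p_\pm=q\pm Q/2$. A rung takes $q$ to $q'=q-k$ and turns $p_\pm$ through the angles $\phi_\pm$. We multiply the amplitude on one side by the conjugate amplitude on the other, use Eq. (3), and divide by $|p_+||p_+'||p_-||p_-'|$ to share the propagators symmetrically. The kernel is

$$
K_Q(q,q')=W_S(k)\cos\phi_+\cos\phi_-+W_A(k)\sin\phi_+\sin\phi_- . \tag{6}
$$

We call its two terms $K^S_Q$ and $K^A_Q$. In perturbation theory

$$
\frac{dW_S}{dM^2}=\frac{dW_A}{dM^2}=\frac{\alpha_s^2N^2}{\pi^3(N^2-1)}\,\frac{L^2}{M^4}. \tag{7}
$$

The two states are created by $O_S=\frac{\alpha_s}{8\pi}F^2=-\theta^\mu_\mu/b$ and by the topological charge density $O_A=\frac{\alpha_s}{8\pi}F\tilde F$. Both operators have the perturbative spectral density [3,12]

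$$
\rho^{\rm pt}=\left(\frac{\alpha_s}{8\pi}\right)^2\frac{N^2-1}{4\pi^2}M^4 .
$$

Both have hadronic matrix elements of order $\alpha_s^0$, one by the scale anomaly and the other by the axial anomaly. Consistent counting thus requires both terms of Eq. (6).

**Assumption 1** (the prescription of Refs. [3,4], applied to both channels). In Eq. (7), express $\alpha_s^2$ through $\rho^{\rm pt}$ and replace $\rho^{\rm pt}$ by the non-perturbative part $\rho_i$ of the spectral density of $O_i$. Sum these real rungs in the leading logarithm of $s$.

This gives

$$
W_i(k)=C\int\frac{dM^2}{M^8}\,\rho_i(M^2)\ln^2\left(1+\frac{M^2}{k^2}\right),\qquad C=\frac{256\pi N^2}{(N^2-1)^2}. \tag{8}
$$

We take $N=3$, so that $C=36\pi$. A subtracted density need not be positive, and we require less.

**Assumption 2.** The partial sum rules $\Sigma_i(z)=\int_0^zdM^2\rho_i/M^2$ are bounded, non-negative, zero below a positive threshold, and not identically zero.

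The low-energy theorem [12] fixes $\Sigma_S(\infty)=16|\epsilon_{\rm vac}|/b^2$, where $\epsilon_{\rm vac}$ is the vacuum energy density.

**Lemma.** Each $W_i$ is positive, decreases with $|k|$, and is $O(\ln^2|k|)$ at the origin. As $|k|\to\infty$,

$$
k^4W_i(k)\to B_i=C\int\frac{dM^2}{M^4}\rho_i>0. \tag{9}
$$

Consequently $W_i\in L^p(\mathbb R^2)$ for $1\le p<\infty$, $\nabla W_i\in L^1$, and $\int d^2k\,k^2W_i^2<\infty$.

*Proof.* Integration by parts gives

$$
W_i=C\int\frac{dz}{z^4}\,\Sigma_i(z)\,h(z/k^2),\qquad h(y)=3\ln^2(1+y)-\frac{2y}{1+y}\ln(1+y).
$$

The inequality $y/(1+y)\le\ln(1+y)$ gives $h'(y)\ge2\ln(1+y)/(1+y)$, so $h$ is positive and increasing. Moreover $h\le3\ln^2(1+y)\le3y^2$, and $h/y^2\to1$ as $y\to0$. The first bound controls the origin, and dominated convergence gives Eq. (9). By monotonicity, $\int d^2k\,|\nabla W_i|=2\pi\int_0^\infty W_i\,d|k|<\infty$. ∎

## III. Two anomalies of QCD → Regge pole

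*Is the leading singularity of this ladder a pole?* With the scale anomaly alone it is not, but the axial anomaly can make it one.

The kernel (6) defines a bounded self-adjoint operator on $L^2(\mathbb R^2)$. The ladder sums to

$$
{\rm Im}\,\mathcal A(s,t)/s=\langle\Phi_1,s^{K_Q}\Phi_2\rangle,
$$

where $\Phi_{1,2}$ are the impact factors divided by $|p_+||p_-|$. An isolated eigenvalue $\omega$ is a Regge pole at $j=1+\omega$, and an interval of essential spectrum is a cut. Let $\omega(t)$ be the top of the spectrum, put $\Delta_P=\omega(0)$, and define

$$
\Delta_S=\int d^2k\,W_S=12\pi^4\int\frac{dM^2}{M^6}\rho_S=\frac{2\pi^2}{3}\,\Delta_{KL}. \tag{10}
$$

Here we used $\int_0^\infty dx\,\ln^2(1+1/x)=\pi^2/3$.

**Theorem 1.**

(a) For every $t\le0$ the essential spectrum is an interval with right end $\Delta_S$. If the axial term is omitted, or more generally if $W_A\le W_S$, then $\omega(t)=\Delta_S$ and this point is not an eigenvalue.

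(b) Suppose that

$$
\int\frac{dM^2}{M^4}\,\rho_A>\int\frac{dM^2}{M^4}\,\rho_S . \tag{11}
$$

Then for every $t\le0$ there are infinitely many isolated poles to the right of the cut. At $t=0$ the leading pole is non-degenerate, and its normalized eigenfunction $\psi$ is positive and radial. For non-negative impact factors and some $\delta>0$,

$$
\sigma_{\rm tot}=\langle\Phi_1,\psi\rangle\langle\psi,\Phi_2\rangle\,s^{\Delta_P}\left[1+O(s^{-\delta})\right].
$$

(c) Under condition (11) the leading pole moves. One has $\Delta_S<\omega(t)<\Delta_P$ for $t<0$, and $\omega(t)\to\Delta_S$ as $t\to-\infty$. As $t\to0^-$,

$$
\alpha_P(t)=1+\omega(t)=1+\Delta_P+\frac\pi2\,\Delta_P\,\psi(0)^2\;t\ln\frac{\mu^2}{|t|}+O(t), \tag{12}
$$

where $\psi(0)>0$ and $\mu$ is any fixed mass.

When the two densities are proportional, parts (a) and (b) show that condition (11) is necessary as well as sufficient. In the proofs we set $\mu=1$ and use standard spectral theory [13].

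*Proof of (a).* Put $u_\pm=\min(1,k^2/p_\pm^2)$. From $|p\times p'|=|k\times p'|$ we get $\sin^2\phi_\pm\le u_\pm$. Since $\cos\phi_\pm>0$ for $|k|<|p_\pm|$, we also get $1-\cos\phi_\pm\le2u_\pm$. Therefore

$$
|K_Q(q,q')-W_S(k)|\le(2W_S+W_A)(u_++u_-).
$$

Now $\int d^2q\,u_\pm^2=2\pi k^2$. By the Lemma, $K_Q$ differs from convolution with $W_S$ by a Hilbert–Schmidt operator. The same estimate shows that $K^A_Q$ is Hilbert–Schmidt.

A compact perturbation does not change the essential spectrum. That spectrum is thus the closure of the range of the Fourier transform $\widetilde W_S(r)$. This function is continuous, equals $\Delta_S$ at $r=0$, and is strictly smaller elsewhere.

If $W_A\le W_S$, then $|K_Q(q,q')|\le W_S(k)$. For every $f\ne0$ it follows that

$$
\langle f,K_Qf\rangle\le\langle|f|,W_S*|f|\rangle<\Delta_S\|f\|^2 .
$$

This proves the second statement. ∎

*Proof of (b).* Put $d(q)=\int d^2q'\,K_Q(q,q')$. Symmetry of the kernel gives, for real $f$,

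$$
\langle f,K_Qf\rangle=\int d^2q\,d(q)f^2-\frac12\iint d^2q\,d^2q'\,K_Q(q,q')\,[f(q)-f(q')]^2 . \tag{13}
$$

We first find $d(q)$ at large $|q|$. By Eqs. (6) and (10),

$$
d(q)-\Delta_S=\int d^2k\left[W_A\sin\phi_+\sin\phi_--W_S(1-\cos\phi_+\cos\phi_-)\right].
$$

Fix a small $\eta>0$. The region $|k|>\eta|q|$ contributes $O(\eta^{-2}q^{-2})$. In the remaining region both angular factors equal

$$
\frac{(k\times q)^2}{q^4}+\frac{k^2}{q^2}\,O\!\left(\eta+\frac{|Q|}{|q|}\right).
$$

The first term has angular mean $k^2/2q^2$. Equation (9) gives $\int_{|k|<\eta|q|}d^2k\,k^2W_i=(2\pi B_i+o(1))\ln|q|$. Letting $|q|\to\infty$ and then $\eta\to0$, we obtain

$$
d(q)=\Delta_S+\pi\big(B_A-B_S+o(1)\big)\frac{\ln|q|}{q^2}. \tag{14}
$$

Let $f$ be smooth with compact support away from the origin, and put $f_R(q)=R^{-1}f(q/R)$. In the last term of Eq. (13) use $|K_Q|\le W_S+W_A$ and

$$
\int d^2q\,[f_R(q)-f_R(q-k)]^2\le\min\left(\frac{k^2}{R^2}\|\nabla f\|^2,\;4\|f\|^2\right).
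$$

As $R\to\infty$ this yields

$$
\langle f_R,(K_Q-\Delta_S)f_R\rangle\ge\frac{\pi\ln R}{R^2}\left[(B_A-B_S)\int d^2q\,\frac{f^2}{q^2}-(B_A+B_S)\|\nabla f\|^2+o(1)\right]. \tag{15}
$$

Choose $f(q)=G(\ell^{-1}\ln|q|)$, with $G$ in a fixed $n$-dimensional space of smooth compactly supported functions. Then

$$
\int d^2q\,\frac{f^2}{q^2}=2\pi\ell\int G^2,\qquad \|\nabla f\|^2=\frac{2\pi}{\ell}\int G'^2 .
$$

Condition (11) says that $B_A>B_S$. Taking first $\ell$ and then $R$ large makes the form (15) positive definite on this space. By the min–max principle and part (a), there are at least $n$ discrete eigenvalues above $\Delta_S$. The number $n$ is arbitrary.

At $Q=0$ the kernel is positive almost everywhere. By the Perron–Frobenius theorem its top eigenvalue is simple and has a positive eigenfunction. Uniqueness and rotational symmetry make this function radial. The gap below the eigenvalue gives the formula for $\sigma_{\rm tot}$. ∎

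*Proof of (c).* Equation (6) implies

$$
|K_Q(q,q')|\le\tfrac12K_0(p_+,p_+')+\tfrac12K_0(p_-,p_-').
$$

The two kernels on the right are translates of $K_0$, so $\omega(t)\le\Delta_P$. Equality would require the modulus of the leading eigenfunction to equal both $\psi(q+Q/2)$ and $\psi(q-Q/2)$. This is impossible in $L^2$ for $Q\neq0$.

The squared Hilbert–Schmidt norm of $K_Q^A$ is at most $\int d^2k\,W_A^2\int d^2q\,u_+u_-$. The inner integral is at most $2\pi k^2$ and tends to zero as $|Q|\to\infty$. Since $\|K^S_Q\|\le\Delta_S$, we get $\omega(t)\to\Delta_S$.

It remains to prove Eq. (12). Introduce the unit tensor $e_Q(q)=\hat p_+\otimes\hat p_-$ and the pointwise projector $P_Q=e_Qe_Q^T$. Let $\mathbb W$ be convolution with $W_S\,1\otimes1+W_A\,\varepsilon\otimes\varepsilon$, where $\varepsilon$ is the antisymmetric $2\times2$ unit tensor. Then $K_Q=e_Q^T\mathbb We_Q$. Hence $K_Q$ has the same non-zero spectrum, with multiplicities, as $\mathbb WP_Q$ acting on tensor functions in $X=L^2\cap L^\infty$.

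The difference $\delta P=P_Q-P_0$ obeys $|\delta P(q)|\le c|Q|/|q|$. For $T\in X$, the function $\delta P\,T$ thus has norm $O(|Q|)\|T\|_X$ in $L^{3/2}$ inside the unit disc and in $L^2$ outside it. By Young's inequality and the Lemma, $\mathbb W$ maps both spaces into $X$. Therefore $\|\mathbb W\delta P\|_{X\to X}=O(|Q|)$.

Since $\Delta_P$ is simple and isolated, the leading eigenvector $T_Q$ of $\mathbb WP_Q$ can be chosen so that

$$
\|T_Q-T_0\|_X=O(|Q|),\qquad T_0=\Delta_P^{-1}\,\mathbb We_0\psi,\qquad e_0\cdot T_0=\psi .
$$

Symmetry of $\mathbb W$ gives the exact identity $\omega(t)\langle T_0,P_0T_Q\rangle=\Delta_P\langle T_0,P_QT_Q\rangle$. Also $|\langle T,\delta P\,T'\rangle|\le c'|Q|\,\|T\|_X\|T'\|_X$, because $1/|q|$ is locally integrable. Together these give

$$
\omega(t)-\Delta_P=\Delta_P\int d^2q\left[(e_Q\cdot T_0)^2-\psi^2\right]+O(Q^2). \tag{16}
$$

Rotation and reflection symmetry imply $T_0=\psi\,\hat q\otimes\hat q+v\,\hat n\otimes\hat n$, with $\hat n\perp\hat q$ and $v$ radial. The function $T_0$ is Lipschitz, since $\psi$ is bounded and $\nabla W_i\in L^1$. So both $\psi$ and $v$ equal $\psi(0)+O(|q|)$, where

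$$
\psi(0)=\frac1{2\Delta_P}\int d^2q\,(W_S+W_A)\,\psi>0 .
$$

The disc $|q|<|Q|$ contributes $O(Q^2)$ to Eq. (16). Outside it, $p_\pm$ make angles $\pm a+O(Q^2/q^2)$ with $q$, where $a=(q\times Q)/2q^2$. There the integrand is

$$
-2\psi(\psi+v)\,a^2+O(|Q|^3/|q|^3).
$$

The angular mean of $a^2$ is $Q^2/8q^2$. The integral is therefore $-\frac\pi2\psi(0)^2Q^2\ln(1/Q^2)+O(Q^2)$, which proves Eq. (12). ∎

Equation (14) shows the mechanism. Scalar emission is strongest when the gluon momentum does not turn, so it drives the ladder to infinite virtuality. Pseudoscalar emission requires a turn and favours finite momenta. When the second effect wins, the gluons diffuse in an attractive inverse-square potential, which always binds in two dimensions. The logarithm in Eq. (12) comes from the threshold of two massless gluons. It is analogous to the two-pion threshold singularity of Anselm and Gribov [14].

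## IV. QCD vacuum and the intercept

*How large is $\Delta_P$?* Let $\Delta_A$ be the top eigenvalue of the axial kernel $K^A_0$ alone. In the Witten–Veneziano approximation [15] the axial density is the $\eta'$ pole,

$$
\rho_A=\chi\,m^2\,\delta(M^2-m^2),\qquad m=m_{\eta'}, \tag{17}
$$

where $\chi$ is the topological susceptibility of gluodynamics.

**Theorem 2.** In general,

$$
\max(\Delta_S,\Delta_A)\le\Delta_P\le\Delta_S+\Delta_A . \tag{18}
$$

For the density (17) one has $c_-\chi/m^4\le\Delta_A\le c_+\chi/m^4$, where

$$
c_-=96\pi^2\left[\left(2\ln2-\tfrac53\right)^2+\tfrac{31}{9}-\tfrac{\pi^2}{3}\right]\simeq220.9,\qquad
c_+=54\pi^2\sqrt{2\,[\zeta(3)-\zeta(4)]}\simeq260.8 . \tag{19}
$$

*Proof.* The operator $K_0^A$ is compact and has a positive kernel, so its leading eigenfunction is positive and radial. Using it as a trial function gives $\Delta_P\ge\Delta_A$. Theorem 1(a) and $\|K_0^S\|\le\Delta_S$ give the rest of Eq. (18).

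The weight $\sin^2\phi\,d\phi$ is the angular measure of four-dimensional space. For a radial $f$, regard $f(q)/q^2$ as the four-dimensional Fourier transform of a function $u(r)$. Let $U(r)=\int d^4k\,e^{ikr}W_A(k)$. Comparing the angular measures gives

$$
\langle f,K_0^Af\rangle=\frac1{2\pi^2}\iint d^4q\,d^4q'\,W_A(q-q')\frac{f(q)f(q')}{q^2q'^2},\qquad
\|f\|^2=\frac1\pi\int d^4q\,\frac{f^2}{q^2}.
$$

Hence

$$
\Delta_A=\frac1{2\pi}\,\sup_{u\ {\rm radial}}\frac{\int d^4r\,U\,u^2}{\int d^4r\,|\nabla u|^2}. \tag{20}
$$

For the upper bound we follow the method of Glaser, Martin, Grosse and Thirring [16]. The sharp Sobolev inequality in $\mathbb R^4$ is $\|\nabla u\|_2^2\ge(8\pi/\sqrt6)\|u\|_4^2$ [17]. Together with the Schwarz inequality and Plancherel's theorem it gives, for any axial density,

$$
\Delta_A\le\frac{\sqrt6}{4}\left(\int d^4k\,W_A^2\right)^{1/2}.
$$

For Eq. (17), $W_A=36\pi\chi m^{-6}\ln^2(1+1/x)$ with $x=k^2/m^2$, and $d^4k=\pi^2m^4x\,dx$. The value of $c_+$ follows from

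$$
\int_0^\infty dx\,x\ln^4(1+1/x)=2\int_0^\infty\frac{y^3\,dy}{(e^y-1)^2}=12\,[\zeta(3)-\zeta(4)] .
$$

For the lower bound take $u=e^{-m|r|/2}$. Then $\int|\nabla u|^2=3\pi^2/m^2$, and $u^2$ has Fourier transform $12\pi^2m(k^2+m^2)^{-5/2}$. Equation (20), with $z=x/(1+x)$, gives

$$
\Delta_A\ge\frac{72\pi^2\chi}{m^4}\int_0^1\frac{z\ln^2z}{\sqrt{1-z}}\,dz .
$$

The integral is the second derivative of the Euler beta function $B(a,\tfrac12)$ at $a=2$. It equals $\tfrac43$ times the square bracket in $c_-$. ∎

**Numerical values.** Take $\chi=(0.18\ {\rm GeV})^4$, $m=0.958$ GeV and $|\epsilon_{\rm vac}|=(0.24\ {\rm GeV})^4$. Then $0.27<\Delta_A<0.33$, and the left side of Eq. (11) is $11.4\times10^{-4}\ {\rm GeV}^2$. We use the two forms of the scalar density considered in Ref. [3], with $b=9$:

- One resonance of mass $m_S$ saturating the low-energy theorem, which gives $\Delta_S=192\pi^4|\epsilon_{\rm vac}|/(b^2m_S^4)$.
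- Two pions, $b^2\rho_S=3M^4/32\pi^2$ for $4m_\pi^2<M^2<M_0^2$, which gives $\Delta_S=\frac{\pi^2}{72}\ln(M_0^2/4m_\pi^2)$.

| Scalar input | Right side of (11), in $10^{-4}\,{\rm GeV}^2$ | Cut $\Delta_S$ | Pole |
|---|---|---|---|
| Resonance, $m_S=1.65$ GeV | 2.4 | 0.10 | $0.27<\Delta_P<0.43$ |
| Two pions, $M_0^2=4\text{–}6\ {\rm GeV}^2$ | 4.6–6.9 | 0.54–0.60 | $\Delta_S<\Delta_P<\Delta_S+0.33$ |

Condition (11) holds in both cases. It also holds if a negative subtracted continuum above $4\ {\rm GeV}^2$ cancels the $\eta'$ in $\Sigma_A(\infty)$. By Assumption 2 the left side is then still at least $8.8\times10^{-4}\ {\rm GeV}^2$.

**Instanton vacuum.** An uncorrelated gas of instantons and anti-instantons of density $n$ has $\chi=n$ and $|\epsilon_{\rm vac}|=bn/4$ [18]. Adopt these relations, neglecting the effect of quarks on $n$, and keep one resonance in each channel. The whole kernel is then proportional to $|\epsilon_{\rm vac}|$. Condition (11) becomes $m_S>2m_{\eta'}/\sqrt b\simeq0.64$ GeV, and Theorem 2 gives

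$$
\Delta_P=F\!\left(\frac{m_S}{m_{\eta'}}\right)\frac{|\epsilon_{\rm vac}|}{m_{\eta'}^4},\qquad 98<F<116+231\,\frac{m_{\eta'}^4}{m_S^4}. \tag{21}
$$

This is a relation of the kind sought in Ref. [4], and it contains no sphaleron cutoff. It holds for the anomaly ladder; we make no claim about the multi-gluon ladder of Ref. [5].

**Stability of the pole at $t=0$.** Add the leading-order BFKL operator, which is bounded above by $4\ln2\,\bar\alpha_s$, with $\bar\alpha_s=\alpha_sN/\pi$. By the min–max principle the second level rises by at most this amount. The first level tends to $\Delta_P$ as $\bar\alpha_s\to0$, as one sees by approximating $\psi$ with smooth trial functions. So the pole stays isolated at sufficiently weak coupling.

Assumption 1 omits virtual corrections. Since the scalar rung does not vanish at large virtuality, they may cancel part or all of it. We have not computed them, but we can test such a cancellation. Subtract $\lambda V(q)$ from $K_0$, where $V(q)=\int d^2q'\,K_0^S(q,q')$ and $0\le\lambda\le1$. At $\lambda=1$ scalar emission conserves probability.

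Equation (13), applied to $K_0^S$, gives $K_0^S\le V\le\Delta_S$ as operators. Because $K_0^A$ is compact, the spectrum above $(1-\lambda)\Delta_S$ is discrete. The proof of Theorem 1(b) then applies with this threshold, and with $B_A-B_S$ replaced by $B_A-(1-\lambda)B_S$. The pole therefore survives. At $\lambda=1$ it exists even without condition (11), and the argument for Eq. (18) gives $\Delta_A-\Delta_S\le\Delta_P\le\Delta_A$.

## V. Resume

Within the prescription of Refs. [3,4], the complete spin-zero rung is given by Eqs. (6) and (8). Its scalar part has a fixed cut at $\Delta_S=(2\pi^2/3)\Delta_{KL}$ and no leading pole, so the agreement of Eq. (1) with the value 0.08 does not survive. With the axial part included, condition (11) guarantees a factorizing, moving Regge pole. Its intercept is bounded by Eqs. (18), (19) and (21), and its trajectory near $t=0$ is Eq. (12).

The intercept is a bare one, without multi-Pomeron screening. Fits that include screening find a bare value near 0.3 [19], which lies in the range of the resonance input but below that of the two-pion input. Those fits also require a very small slope, which we have not established. The momentum scale of the axial rung is $m_{\eta'}$, below $M_0$, so perturbative corrections need not be numerically small. The main open task is to derive Assumption 1 and its virtual corrections from QCD.
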